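\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}
\title{A short proof of the normal form theorem for pseudo-Riemannian surfaces with an integral quadratic in momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolsinov, Matveev and Pucacco found the three local normal forms of a metric of signature $(+,-)$ with Hamiltonian $H$ and a nontrivial integral $F$ quadratic in momenta. We give a simpler proof of their theorem (Theorem \ref{main}). The degenerate members of the pencil $F+tH$ are squares of vector fields, and one application of the Leibniz rule shows that these fields determine the normal coordinates. The argument\\
$\bullet$ needs no null coordinates and never expands $\{H,F\}$ in coordinates;\\
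$\bullet$ treats the Liouville and Complex-Liouville cases together;\\
$\bullet$ also covers Riemannian metrics (Corollary \ref{riem}) and potentials (Corollary \ref{pot}).
\end{abstract}

\section{Introduction}

Let $g$ be a metric of signature $(+,-)$ on a connected surface $M^2$, and let $H=\frac12 g^{ij}p_ip_j$. All objects are smooth. A {\bf quadratic integral} is a function $F=F^{ij}p_ip_j$ on $T^*M^2$ with $\{H,F\}=0$. It is {\bf nontrivial} if it is not a constant multiple of $H$. Products of differentials are symmetric, so that $g=f\,dxdy$ has $H=2p_xp_y/f$.

On each cotangent plane, $F$ and $H$ are binary quadratic forms. Let $\lambda,\mu$ be the roots of the equation
\begin{equation}\label{pencil}
\det(F+tH)=0 .
\end{equation}
They are the eigenvalues of the $(1,1)$-tensor $-2F^{ik}g_{kj}$, so the discriminant $D=(\lambda-\mu)^2$ is a smooth real function on $M^2$. Call a point $P$ {\bf regular} if $F$ and $H$ are not proportional on $T_P^*M^2$ and the sign of $D$ (positive, negative or zero) is constant near $P$.

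Our purpose is to give a short proof of the following result, which is \cite[Theorem 1]{BMP}.

\begin{Th}\label{main}
Let $F$ be a nontrivial quadratic integral of $g$. Then the regular points form an open dense subset of $M^2$. Near each of them, after replacing $F$ by $-F$ if necessary, one can choose coordinates $x,y$ in which $g$ and $F$ are given by one column of the table
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|}\hline
 & Liouville, $D>0$ & Complex-Liouville, $D<0$ & Jordan-block, $D=0$\\ \hline\hline
$g$ & $(X(x)-Y(y))(dx^2-dy^2)$ & $\Im(h)\,dxdy$ & $(1+xY'(y))\,dxdy$\\ \hline
$F$ & $\frac{X(x)p_y^2-Y(y)p_x^2}{X(x)-Y(y)}$ & $p_x^2-p_y^2+2\frac{\Re(h)}{\Im(h)}p_xp_y$ & $p_x^2-2\frac{Y(y)}{1+xY'(y)}p_xp_y$\\ \hline
\end{tabular}
\end{center}
Here $X,Y$ are functions of one variable and $h$ is a holomorphic function of $z=x+iy$.
\end{Th}

The proof is suggested by the table itself, whose three columns can be rewritten as
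\begin{equation}\label{squares}
\left\{\begin{aligned}F+2XH&=p_x^2\\ F+2YH&=p_y^2\end{aligned}\right.
\qquad\qquad F-hH=(p_x-ip_y)^2\qquad\qquad
\left\{\begin{aligned}F+YH&=p_x^2\\ H&=\tfrac{2p_xp_y}{1+xY'}\,.\end{aligned}\right.
\end{equation}
Thus $X$, $Y$ and $h$ are, up to constant factors, roots of \eqref{pencil}, and the momenta on the right are square roots of the corresponding forms $F+tH$. These objects are available from linear algebra before any coordinates are chosen. It remains only to compute one commutator.

\begin{Rem}
Theorem \ref{main} spells out two conventions of \cite{BMP}, and neither can be dropped.

The sign of $F$ is changed in the course of the proof in \cite{BMP}. This is unavoidable, since in the first and third columns $F\ge0$ on the cone $H=0$.

The phrase ``almost every point'' of \cite{BMP} is meant topologically, see \cite[Remark 1]{Mat}. By \eqref{squares}, the normal forms exist only near regular points, so the set in Theorem \ref{main} is the largest possible. Its complement can have positive measure. For $g=2dxdy+\varphi(x)dy^2$ and $F=p_y^2$ one finds $D=4\varphi^2$, and the zero set of $\varphi$ may be a Cantor set of positive measure (compare \cite[\S1.2]{Mat}).
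\end{Rem}

\begin{Rem}
As explained in \cite{BMP}, much of Theorem \ref{main} goes back to Darboux \cite[\S\S592--594]{Darboux}. The proof in \cite{BMP} constructs null coordinates and expands $\{H,F\}=0$ into four partial differential equations. It then normalises two coefficients of $F$ by means of the Birkhoff--Kolokoltsov forms, solves a separate system in each of the three cases, and changes coordinates again in two of them. This proof is repeated in \cite{Mat}, and the same method underlies the recent study of singular points in \cite{AB}. The proof below does without these steps. Coordinates are chosen once, and they are already the final ones.

Several of its ingredients are known:
\begin{itemize}
\item The first pair of relations in \eqref{squares} are the classical separation relations of Liouville and St\"ackel.
\item For real diagonalisable integrals, computing Poisson brackets in a frame of eigenvectors, and rescaling the frame so that it commutes, is a standard method. See Benenti \cite{Ben}, Kiyohara \cite[\S1.1]{Kio}, and also \cite{AM}. This is the closest precedent for Section \ref{distinct}.
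\item Degiovanni and Rastelli \cite{DR} treat complex eigenvalues on the same footing as real ones, starting from given complex separation variables.
\item Bolsinov and Matveev \cite{BM} handle Jordan blocks for geodesically equivalent metrics, in any dimension, through the commutation relations of a canonical frame.
\end{itemize}
No result of these papers is used here. What we add is the short route: all three cases are read off from the single identity \eqref{key}, and in the Jordan-block case the closed form $\beta-x\,d\lambda$ gives the normal form at once.
\end{Rem}

\section{Applications}

Two further known results follow from the same argument. We use the notation of Section \ref{proof}, which does not depend on the present section and can be read first.

\subsection{Applications in geometry: Liouville metrics without isothermal coordinates}

\begin{Cor}\label{riem}
Let $F$ be a quadratic integral of a Riemannian metric $g$ on $M^2$. Near any point where $F$ and $H$ are not proportional, there are coordinates in which
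$$g=(X(x)-Y(y))(dx^2+dy^2),\qquad \pm F=\frac{X(x)p_y^2+Y(y)p_x^2}{X(x)-Y(y)} .$$
\end{Cor}

\begin{proof}
Since $H$ is definite, $D>0$ at such a point, and the field $\eta$ in Lemma \ref{frame}(a) is purely imaginary instead of real. The derivation of \eqref{commute} is unchanged. Hence there are coordinates with $\xi=p_x$, $\eta=ip_y$, $\lambda=2X(x)$ and $\mu=2Y(y)$. It remains to solve $F+2XH=p_x^2$, $F+2YH=-p_y^2$ for $H$ and $F$.
\end{proof}

\subsection{Applications in mathematical physics: natural systems}

Solved for $U$ and $V$, the following relations are the formulas of \cite[Theorem 4]{BMP}.

\begin{Cor}\label{pot}
Let $g,F$ be as in the table, and let $U,V$ be functions on $M^2$ with $\{H+U,F+V\}=0$. Then locally
\begin{itemize}
\item in the Liouville case, $V+2XU=\hat X(x)$ and $V+2YU=\hat Y(y)$;
\item in the Complex-Liouville case, $hU-V$ is a holomorphic function of $z$;
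\item in the Jordan-block case, $V+YU=Y_1(y)$ and $(1+xY')U=xY_1'(y)+Y_2(y)$,
\end{itemize}
for some functions $\hat X,\hat Y,Y_1,Y_2$ of one variable.
\end{Cor}

\begin{proof}
Apply Lemma \ref{leibniz} to $H+U$ and $F+V$, with $k,\lambda,\mu$ as in Section \ref{cases}, and put $W=V+\lambda U$.

In the first two cases put also $\tilde W=V+\mu U$. By \eqref{commute}, identity \eqref{key} reduces to $(\partial_\xi\tilde W)\xi-(\partial_\eta W)\eta=0$. So $\partial_\eta W=\partial_\xi\tilde W=0$, as claimed.

In the third case, by \eqref{jordan}, the terms of \eqref{key} linear in momenta give $\partial_\xi W=0$ and $\partial_\xi U+U\partial_\eta\lambda=\partial_\eta W$. This means $W=Y_1(y)$ and $\partial_x\bigl((1+xY')U\bigr)=Y_1'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{A Poisson bracket identity and the square roots of the pencil}

We identify a real or complex vector field $\xi$ with the function $\xi^ip_i$ on $T^*M^2$, and write $\partial_\xi f$ for the derivative of a function $f$ on $M^2$ along $\xi$. The sign of the Poisson bracket is chosen so that $\{\xi,f\}=\partial_\xi f$ and $\{\xi,\eta\}=[\xi,\eta]$.

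\begin{Lemma}\label{leibniz}
Let $H,F$ be any functions on $T^*M^2$ with $\{H,F\}=0$. Let $\lambda,\mu$ be real or complex functions on $M^2$, and let $k$ be a constant. Then $A=F+\lambda H$ and $B=kF+\mu H$ satisfy
\begin{equation}\label{key}
\{A,B\}=H\bigl(\{A,\mu\}-\{B,\lambda\}\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\{H,F\}=0$ and $\{\lambda,\mu\}=0$, the Leibniz rule turns both sides into
$$H\bigl(\{F,\mu\}+\lambda\{H,\mu\}-k\{F,\lambda\}-\mu\{H,\lambda\}\bigr).\qedhere$$
\end{proof}

The second lemma is linear algebra. From now on $\lambda,\mu$ are the roots of \eqref{pencil}, unless stated otherwise.

\begin{Lemma}\label{frame}
Near a regular point $P$, after replacing $F$ by $-F$ if necessary, there are pointwise independent vector fields $\xi,\eta$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $D\ne0$, then $F+\lambda H=\xi^2$ and $F+\mu H=\eta^2$. The fields are real for $D>0$ and complex conjugate for $D<0$.
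\item[\rm(b)] If $D=0$, then $F+\lambda H=\xi^2$ and $H=2\xi\eta$, and the fields are real.
\end{itemize}
\end{Lemma}

\begin{proof}
The roots are smooth near $P$, since $D$ has constant sign there. The form $F+\lambda H=ap_x^2+bp_xp_y+cp_y^2$ is nonzero and has $b^2=4ac$. So we may assume $a(P)\neq0$, and then it is the square of $\xi=\sqrt a\,p_x+\frac{b}{2\sqrt a}\,p_y$. If $\lambda$ is real, then $\xi$ is real or purely imaginary, and the choice of the sign of $F$ makes it real.

(a) In the same way $F+\mu H=\eta^2$, and for $D<0$ we can take $\eta=\bar\xi$. Subtracting, we get
\begin{equation}\label{H}
(\lambda-\mu)H=\xi^2-\eta^2 .
\end{equation}
Since $H$ is nondegenerate, $\xi$ and $\eta$ are independent. Since $H$ is indefinite, $\eta$ cannot be imaginary when $D>0$.

(b) Complete $\xi$ to a real frame $\xi,\zeta$, and let $r$ be the coefficient of $\zeta^2$ in $H$. In this frame $\det(\xi^2+tH)=rt+t^2\det H$. The root $t=0$ is double, so $r=0$, that is, $H=2\xi\eta$. The factors are independent because $H$ is nondegenerate.
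\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{cases}

We work near a regular point $P$, with $\xi,\eta$ as in Lemma \ref{frame}. On each complexified cotangent plane, $\xi$ and $\eta$ are linear coordinates, and \eqref{key} is an identity between polynomials in them.

\subsubsection{Cases 1 and 2: $D\neq0$}\label{distinct}

Take $k=1$ in Lemma \ref{leibniz}, so that $A=\xi^2$ and $B=\eta^2$. Then \eqref{key} reads
$$2\xi\eta\,[\xi,\eta]=H\bigl((\partial_\xi\mu)\,\xi-(\partial_\eta\lambda)\,\eta\bigr).$$
By \eqref{H}, the right side vanishes on the two lines $\xi=\pm\eta$. So the linear function $[\xi,\eta]$ vanishes on both lines, and is therefore zero. The right side must then vanish identically, which gives
\begin{equation}\label{commute}
[\xi,\eta]=0,\qquad \partial_\eta\lambda=\partial_\xi\mu=0 .
\end{equation}
Recall that independent commuting real vector fields are locally coordinate fields.

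If $D>0$, choose coordinates with $\xi=p_x$ and $\eta=p_y$. By \eqref{commute}, $\lambda=2X(x)$ and $\mu=2Y(y)$. Hence $F+2XH=p_x^2$ and $F+2YH=p_y^2$. Solving for $H$ and $F$ gives the first column of the table.

If $D<0$, then $\eta=\bar\xi$, so the real and imaginary parts of $\xi$ are independent and commute. Choose coordinates with $\xi=p_x-ip_y$. Now $\partial_\eta\lambda=0$ is the Cauchy--Riemann equation $(\partial_x+i\partial_y)\lambda=0$, so $h=-\lambda$ is holomorphic. The imaginary and real parts of $F-hH=(p_x-ip_y)^2$ are
$$\Im(h)H=2p_xp_y,\qquad F=p_x^2-p_y^2+\Re(h)H .$$
This is the second column.

\subsubsection{Case 3: $D=0$}

Apply Lemma \ref{leibniz} with $k=0$ and with the constant $1$ in place of $\mu$, so that $A=\xi^2$ and $B=H=2\xi\eta$. After division by $4\xi$, identity \eqref{key} reads
$$\xi\,[\xi,\eta]=-\eta\bigl((\partial_\eta\lambda)\,\xi+(\partial_\xi\lambda)\,\eta\bigr).$$
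Restricting to the line $\xi=0$ gives the first of the following relations, and the second then follows:
\begin{equation}\label{jordan}
\partial_\xi\lambda=0,\qquad [\xi,\eta]=-(\partial_\eta\lambda)\,\eta .
\end{equation}
Let $\alpha,\beta$ be the coframe dual to $\xi,\eta$. Since $d\theta(\xi,\eta)=-\theta([\xi,\eta])$ for $\theta=\alpha,\beta$, relations \eqref{jordan} say that
$$d\lambda=(\partial_\eta\lambda)\,\beta,\qquad d\alpha=0,\qquad d\beta=\alpha\wedge d\lambda .$$
So $\alpha=dx$ for a function $x$ with $x(P)=0$. The form $\beta-x\,d\lambda$ is then closed, and we write it as $dy$. At $P$ we have $dy=\beta$, so $x,y$ are coordinates near $P$. Since $d\lambda\wedge dy=d\lambda\wedge\beta=0$, we have $\lambda=Y(y)$, and hence $\beta=(1+xY'(y))\,dy$. Therefore $\xi=p_x$ and $\eta=p_y/(1+xY')$. The equalities $H=2\xi\eta$ and $F=\xi^2-YH$ are now the third column.

\subsubsection{Density of the regular points}

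The sign of $D$ is locally constant on an open dense set, namely the union of $\{D\ne0\}$ and the interior of $\{D=0\}$. The points where $F$ and $H$ are proportional form a closed set, and it remains to show that this set has no interior.

Suppose that $F+\lambda H=0$ over a nonempty connected open set. There $H\{H,\lambda\}=0$, so $\lambda$ is constant. With this constant, $I=F+\lambda H$ is an integral on all of $T^*M^2$. Let $N\neq\emptyset$ be the largest open subset of $M^2$ over which $I$ vanishes identically.

The trajectories of the geodesic flow that pass over $N$ sweep out an open set $O\subset T^*M^2$ on which $I=0$. Being polynomial in momenta, $I$ vanishes on every fibre that meets $O$, so the projection of $O$ lies in $N$. This projection contains the closure of $N$, because the geodesics issuing from any point fill a neighbourhood of that point. Thus $N$ is closed, and so $N=M^2$. This contradicts the nontriviality of $F$, and completes the proof of Theorem \ref{main}. \qed

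\section{Conclusions}

At a regular point, the classification rests on three elementary facts: a degenerate binary quadratic form is a square, the Poisson bracket obeys the Leibniz rule, and closed $1$-forms are locally exact. The functions in the normal forms are the roots of $\det(F+tH)=0$, and the coordinates come from the square roots of $F+\lambda H$. At non-regular points these roots and square roots need not be smooth, and the method does not apply as it stands. In the real-analytic case such points are classified in \cite{AB}.

\begin{thebibliography}{99}

\bibitem{AM} S. I. Agafonov, V. S. Matveev, \emph{Integrable geodesic flows with simultaneously diagonalisable quadratic integrals}, arXiv:2403.14319.

\bibitem{AB} D. Akpan, A. Bolsinov, \emph{Beltrami problem in dimension two: local normal forms}, arXiv:2606.10751.

\bibitem{Ben} S. Benenti, \emph{Inertia tensors and St\"ackel systems in the Euclidean spaces}, Rend. Sem. Mat. Univ. Politec. Torino {\bf 50} (1992), 315--341.

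\bibitem{BM} A. V. Bolsinov, V. S. Matveev, \emph{Local normal forms for geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc. {\bf 367} (2015); arXiv:1301.2492.

\bibitem{BMP} A. V. Bolsinov, V. S. Matveev, G. Pucacco, \emph{Normal forms for pseudo-Riemannian 2-dimensional metrics whose geodesic flows admit integrals quadratic in momenta}, J. Geom. Phys. {\bf 59} (2009); arXiv:0803.0289.

\bibitem{Darboux} G. Darboux, \emph{Le\c{c}ons sur la th\'eorie g\'en\'erale des surfaces}, Vol. III, Gauthier-Villars, Paris.

\bibitem{DR} L. Degiovanni, G. Rastelli, \emph{Complex variables for separation of Hamilton--Jacobi equation on real pseudo-Riemannian manifolds}, arXiv:nlin/0610012.

\bibitem{Kio} K. Kiyohara, \emph{Two classes of Riemannian manifolds whose geodesic flows are integrable}, Mem. Amer. Math. Soc. {\bf 130} (1997).

\bibitem{Mat} V. S. Matveev, \emph{Pseudo-Riemannian metrics on closed surfaces whose geodesic flows admit nontrivial integrals quadratic in momenta, and proof of the projective Obata conjecture for two-dimensional pseudo-Riemannian metrics}, arXiv:1002.3934.

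\end{thebibliography}

\end{document}
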